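\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Almost sure asymptotics near criticality\\[2mm] for directed polymers on disordered trees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the almost sure behavior of the partition function of a directed polymer on a tree, and more generally of a branching random walk, when the inverse temperature $\gamma_n\beta_c$ approaches its critical value as the length $n$ grows. Its growth exponents were found by Alberts and Ortgiese, and its limit in probability by Pain. We find the exact lower limit along every sequence $\gamma_n\to1$, and series tests for the upper limit. Two new scales appear. Almost sure convergence sets in when $1-\gamma_n$ is of order $\sqrt{(\log\log n)/n}$, and the lower limit separates from the limit in probability when $\gamma_n-1$ is of order $1/\log\log n$. The method also gives the exact lower envelope at every fixed supercritical inverse temperature. At zero temperature it shows that the minimal energy exceeds $\frac32\log n$ infinitely often by $\log\log n+O(1)$, which corrects a published law with a triple logarithm.
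\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

The directed polymer on a tree, introduced by Derrida and Spohn \cite{DS88}, is a basic example of a disordered system with a freezing transition. The vertices $v$ of the binary tree carry i.i.d.\ weights $\omega(v)$, with $\lambda(\beta)=\log\E[e^{\beta\omega}]$ finite for all $\beta$. A polymer of length $n$ is the path $(v_1,\dots,v_n)$ leading from the root to a vertex $v$ of generation $|v|=n$. Suppose that $\lambda(\beta_c)+\log2=\beta_c\lambda'(\beta_c)$ for some $\beta_c>0$, and define the normalized energy
\[ V(v)=n(\lambda(\beta_c)+\log2)-\beta_c\sum_{j=1}^n\omega(v_j). \]
Up to a deterministic factor, the partition function at inverse temperature $\gamma\beta_c$ is
\[ W_{n,\gamma}=\sum_{|v|=n}e^{-\gamma V(v)}. \]
We write $W_n=W_{n,1}$ and $M_n=\min_{|v|=n}V(v)$.

We work with any supercritical branching random walk $V$ started at $0$, with natural filtration $(\F_n)$, such that $\Psi(\gamma)=\log\E[W_{1,\gamma}]$ satisfies $\Psi(1)=\Psi'(1)=0$ and, for some $a\in(0,1]$,
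\begin{equation}\label{hyp}
\E[\Xi^{1+a}]<\infty,\qquad\text{where }\Xi=\sum_{|v|=1}e^{-V(v)+a|V(v)|}.
\end{equation}
Put $\sigma^2=\Psi''(1)\in(0,\infty)$. The polymer model satisfies these assumptions, with $\sigma^2=\beta_c^2\lambda''(\beta_c)$. If extinction is possible, almost sure statements refer to the survival event. The derivative martingale $D_n=\sum_{|v|=n}V(v)e^{-V(v)}$ converges almost surely to a limit $D_\infty>0$, see \cite{BK04,Ai13}.

The critical case is well understood. Hu and Shi \cite{HS09} proved that $W_n=n^{-1/2+o(1)}$, and A\"{\i}d\'ekon and Shi \cite{AS14} proved that $\sqrt n\,W_n\to\sqrt{2/(\pi\sigma^2)}\,D_\infty$ in probability. Hu \cite{Hu15} showed that this limit is also the almost sure lower limit. He further proved \cite[Thms.~1.1 and 1.2]{Hu15} that for any positive $f\uparrow\infty$, almost surely,
\begin{equation}\label{hu}
\limsup_{n\to\infty}\frac{\sqrt n\,W_n}{f(n)}=\limsup_{n\to\infty}\frac{\sqrt n\,e^{-M_n}}{f(n)}=
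\begin{cases}0&\text{if }\sum_n 1/(nf(n))<\infty,\\ \infty&\text{otherwise.}\end{cases}
\end{equation}

The near-critical regime was first studied by Alberts and Ortgiese \cite{AO13}, who considered $W_n^{\pm,\delta}=W_{n,1\pm n^{-\delta}}$. Their main theorem gives $W_n^{\pm,\delta}=n^{-1/2+o(1)}$ for $\delta\ge\frac12$, and $W_n^{+,\delta}=n^{2\delta-3/2+o(1)}$ for $\delta<\frac12$, both in probability. For $\delta<\frac12$ it also gives $\log W_n^{-,\delta}\sim\frac12\sigma^2n^{1-2\delta}$ almost surely. Building on work of Madaule \cite{Ma16}, Pain \cite{Pa18} replaced these exponents by a limit theorem. To state it, let $\Phi$ be the standard normal distribution function, let $t=(1-\gamma)\sigma\sqrt n$, and set
\begin{align*}
c_n(\gamma)&=\sqrt{\tfrac{2}{\pi\sigma^2n}}+2(1-\gamma)e^{t^2/2}\Phi(t),\\
m_n(\gamma)&=\begin{cases}\sqrt{\tfrac{2}{\pi\sigma^2n}}+2(1-\gamma)e^{n\Psi(\gamma)}\Phi(t)&\text{if }\gamma\le1,\\[1mm] c_n(\gamma)^\gamma&\text{if }\gamma\ge1.\end{cases}
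\end{align*}
Then \cite[Thm.~1.1]{Pa18} says that $W_{n,\gamma_n}/m_n(\gamma_n)\to D_\infty$ in probability whenever $\gamma_n\to1$. For branching Brownian motion, fluctuations around such limits are studied by Maillard and Pain \cite{MP21} and by Chen and Pain \cite{CP26}.

\subsection{Main results}

Our aim is to describe what happens in a single, fixed environment. As in \cite{AO13}, we call the perturbation positive if $\gamma_n>1$ and negative if $\gamma_n<1$.

\begin{thm}\label{thm:main}
Let $\gamma_n\to1$, and put $t_n=(1-\gamma_n)\sigma\sqrt n$ and $R_n=W_{n,\gamma_n}/m_n(\gamma_n)$. The following statements hold almost surely.
\begin{enumerate}
\item With no further assumption on $(\gamma_n)$,
\[ \liminf_{n\to\infty}\,(\log n)^{(\gamma_n-1)^+}R_n=D_\infty. \]
\item Suppose that $t_n\uparrow\infty$. Then
\[ \lim_{n\to\infty}R_n=D_\infty\qquad\text{if}\qquad\sum^\infty\frac{e^{-t_n^2/2}}{n\,t_n}<\infty, \]
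and $\limsup_n R_n=\infty$ if the series diverges.
\item Suppose that $\sup_nt_n<\infty$. Then $\limsup_nR_n=\infty$. More precisely, for positive $f\uparrow\infty$, the upper limit of $\sqrt n\,W_{n,\gamma_n}^{1/\gamma_n}/f(n)$ is $0$ if $\sum_n1/(nf(n))<\infty$, and is $\infty$ otherwise.
\end{enumerate}
\end{thm}

The substance lies in (i) and (ii), since (iii) is a short deduction from \eqref{hu}. The theorem reveals two scales that convergence in probability does not see. If
\[ \sigma^2n(1-\gamma_n)^2=2\log\log n+b\log\log\log n,\qquad\gamma_n<1, \]
then $R_n$ converges almost surely exactly when $b>1$. If $\gamma_n=1+b/\log\log n$ with $b\ge0$, then $\liminf_nR_n=e^{-b}D_\infty$. For the perturbations of \cite{AO13} with $0<\delta<\frac12$, we obtain almost surely
\[ \lim_{n\to\infty}n^{\delta}e^{-n\Psi(1-n^{-\delta})}W_n^{-,\delta}=2D_\infty,\qquad
\liminf_{n\to\infty}n^{\frac32-2\delta}W_n^{+,\delta}=\sqrt{\tfrac2\pi}\,\frac{D_\infty}{\sigma^3}. \]
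For $\delta\ge\frac12$, the estimate $W_n^{\pm,\delta}=n^{-1/2+o(1)}$ holds almost surely.

Behind part (ii) is the fact that, for negative perturbations, the only obstruction to almost sure convergence is the critical partition function itself. This holds for all such temperatures simultaneously.

\begin{thm}\label{thm:neg}
Almost surely, as $n\to\infty$ and $\gamma\uparrow1$ jointly and in any manner,
\[ \frac{W_{n,\gamma}-W_n}{m_n(\gamma)-m_n(1)}\longrightarrow D_\infty. \]
\end{thm}

Letting $n\to\infty$ first gives $(1-\gamma)^{-1}\lim_ne^{-n\Psi(\gamma)}W_{n,\gamma}\to2D_\infty$ almost surely. This limit was obtained in probability in \cite{Ma16}, and almost surely for branching Brownian motion in \cite{CP26}.

Theorem \ref{thm:neg} also describes the energy at criticality. Let $\nu_n$ be the law of $V(v)/(\sigma\sqrt n)$ when $v$ is drawn from generation $n$ with probability $e^{-V(v)}/W_n$. It is known that $\nu_n$ converges in probability to the Rayleigh law $\nu(dx)=xe^{-x^2/2}\1_{\{x>0\}}dx$, see \cite{Ma16}.

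\begin{thm}\label{thm:energy}
Let $\theta_n=\min\{1,D_\infty m_n(1)/W_n\}$. Almost surely, $\nu_n-\theta_n\nu-(1-\theta_n)\delta_0\to0$ weakly, while $\liminf_n\theta_n=0$ and $\limsup_n\theta_n=1$.
\end{thm}

\begin{proof}[Proof, given Theorems \ref{thm:main} and \ref{thm:neg}]
Theorem \ref{thm:main} with $\gamma_n=1$ shows that $D_\infty m_n(1)/W_n$ has lower limit $0$ and upper limit $1$. For $t>0$ and $\gamma=1-t/(\sigma\sqrt n)$ we have $m_n(\gamma)/m_n(1)\to1+t\sqrt{2\pi}e^{t^2/2}\Phi(t)=\int e^{tx}d\nu$. Hence, by Theorem \ref{thm:neg},
\[ \int e^{tx}d\nu_n=\frac{W_{n,\gamma}}{W_n}=1+\theta_n\Big(\int e^{tx}d\nu-1\Big)+o(1). \]
As $W_n\to0$, the measure $\nu_n$ is eventually carried by $[0,\infty)$. Now apply the continuity theorem along subsequences on which $\theta_n$ converges.
\end{proof}

Our treatment of positive perturbations covers the whole frozen phase. Call $V$ \emph{non-lattice} if no set $b+h\mathbb Z$ almost surely contains all positions of the first generation.

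\begin{thm}\label{thm:frozen}
Let $V$ be non-lattice. There are constants $C_\gamma\in(0,\infty)$, $1<\gamma\le\infty$, such that for each $\gamma\in(1,\infty)$, almost surely,
\begin{align}
\liminf_{n\to\infty}n^{3\gamma/2}(\log n)^{\gamma-1}W_{n,\gamma}&=\frac{(\gamma-1)^{\gamma-1}}{\gamma^\gamma}(C_\gamma D_\infty)^\gamma,\notag\\
\limsup_{n\to\infty}\Big(M_n-\tfrac32\log n-\log\log n\Big)&=-\log(C_\infty D_\infty).\label{minimum}
\end{align}
\end{thm}

All our lower envelopes come from an estimate on conditional Laplace transforms, which we prove in two settings:
\begin{itemize}
\item[(N)] $\gamma_n\ge1$ and $\gamma_n\to1$. Here we put $c_n=c_n(\gamma_n)$.
\item[(F)] $V$ is non-lattice and $\gamma_n=\gamma\in(1,\infty]$ is fixed. Here we put $c_n=C_\gamma n^{-3/2}$.
\end{itemize}
Define
\[ \Lambda_{n,j}(y)=-\log\E\big[\exp\{-e^{\gamma_ny}W_{n,\gamma_n}\}\,\big|\,\F_j\big], \]
where the exponential is read as $\1_{\{M_n>y\}}$ if $\gamma=\infty$. Throughout, $k=k(n)=\lfloor n^{1/10}\rfloor$.

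\begin{thm}\label{thm:laplace}
The constants $C_\gamma\in(0,\infty)$ can be chosen so that the following holds in both settings. Let $y_n$ be deterministic, with $z_n=c_ne^{y_n}$ bounded away from $0$ and $z_n=O(\log n)$.
\begin{enumerate}
\item Almost surely, $\Lambda_{n,k}(y_n)/z_n\to D_\infty$.
\item If $z_n\to\infty$ and $n^c\le J_n\le n/3$ for some $c>0$, then $\Lambda_{n,n-J_n}(y_n)/z_n\to D_\infty$ in probability.
\end{enumerate}
\end{thm}

Taking $z_n$ constant identifies $C_\infty$ and $C_\gamma$ as the constants in the limit laws of A\"{\i}d\'ekon \cite{Ai13} for $M_n-\frac32\log n$ and of Madaule \cite{Ma17} for $n^{3\gamma/2}W_{n,\gamma}$.

\begin{rem}
Formula \eqref{minimum} contradicts \cite[Thm.~1.1]{Hu16}, which states that $\limsup_n(M_n-\frac32\log n)/\log\log\log n=1$ under hypotheses that include Gaussian weights. Our result implies that this statement is incorrect, and we use nothing from that paper. Given the early generations, $M_n$ exceeds $\frac32\log n+y$ with probability about $\exp(-C_\infty D_\infty e^y)$. A triple logarithm would result if each dyadic block of times offered only one trial. Theorem \ref{thm:laplace}(ii) shows that it offers polynomially many. For branching Brownian motion, this decorrelation underlies the ergodic theorem of \cite{ABK13}, see also \cite{Fl25}. That theorem already rules out the analogue of the assertion in \cite{Hu16} that $\max_{n\le j\le2n}M_j$ obeys the same tail estimates as $M_n$.
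\end{rem}

\begin{rem}
Condition \eqref{hyp} is implied by the one under which \cite{Ma16,Pa18} treat large negative perturbations. For the other perturbations, convergence in probability is proved in \cite{Pa18} under weaker moment conditions, which we do not reach. Theorems \ref{thm:main}--\ref{thm:energy} include lattice walks. We give no series test for non-monotone $t_n$, although Theorem \ref{thm:neg} reduces that question to one about $W_n$ alone.
\end{rem}

\subsection{Organization and idea of the proofs}

Section \ref{sec:prelim} collects random walk estimates and some rough almost sure bounds.

In Section \ref{sec:neg} we prove Theorem \ref{thm:neg}. The difference $W_{n,\gamma}-W_n$ sums a test function that vanishes at the origin. Since all energies are eventually positive, we may replace this function by its odd extension. The resulting martingale is close to $D_k$ at time $k$, and its later increments are so small that a union bound over $n$ and $\gamma$ succeeds. As in \cite{AO13}, a strong Gaussian approximation is used to evaluate random walk expectations.

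For positive perturbations we study the discrete F-KPP equation solved by the Laplace transform. Section \ref{sec:pos} compares its solution with a killed random walk, and Section \ref{sec:rw} evaluates that walk. The comparison with a Dirichlet problem goes back to \cite{Br83,HNRR13}, and the use of conditional Laplace transforms to \cite{LS87,BM19}. What makes the argument short is that generation $k$ lies at height about $\sqrt k\gg\log n$. A flat barrier therefore suffices, uniformly in $\gamma$. Theorem \ref{thm:laplace} is proved in Section \ref{sec:laplace}, and Appendix \ref{sec:app} derives Theorems \ref{thm:main} and \ref{thm:frozen}.

\medskip\noindent{\bf Notation:} We put $p=1+a$ and $\ell_n=\log(n+2)$. The letters $c,C$ denote positive constants that may change at each occurrence. They do not depend on $\gamma$, except in arguments specific to setting (F).

\section{Many-to-one formula and a priori bounds}\label{sec:prelim}

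The many-to-one formula provides a centered random walk $(S_n)$ with step variance $\sigma^2$ such that
\[ \E\Big[\sum_{|v|=n}e^{-V(v)}F(V(v_1),\dots,V(v_n))\Big]=\E[F(S_1,\dots,S_n)] \]
for $F\ge0$. By \eqref{hyp}, $\E[e^{a|S_1|}]<\infty$, and
\[ \psi(\eps):=\log\E[e^{\eps S_1}]=\Psi(1-\eps)=\tfrac12\sigma^2\eps^2+O(|\eps|^3). \]
Under $\p_x$ the walk starts at $x$. Let $\tau=\min\{i\ge0:S_i<0\}$ and
\[ Qf(x)=\E_x[f(S_1)],\qquad K_nf(x)=\E_x[f(S_n);\tau>n]. \]
We use the standard ballot estimates \cite{AS14}: for $x,y\ge0$ and $n\ge1$,
\begin{equation}\label{ballot}
\p_x(\tau>n)\le\frac{C(1+x)}{n^{1/2}},\qquad\p_x(\tau>n,\,S_n\in[y,y+1])\le\frac{C(1+x)(1+y)}{n^{3/2}}.
\end{equation}
They imply that $q_i(x)=\E_x[e^{-aS_i/2};\tau>i]$ satisfies
\begin{equation}\label{green}
q_i(x)\le C(1+x)(1+i)^{-3/2},\qquad\sum_{i\ge0}q_i(x)\le C.
\end{equation}
For the second bound, note that from any point of $[y,y+1]$ the walk is killed within $C(1+y)^2$ steps with probability at least $\frac12$. So, from any starting point, it visits $[y,y+1]$ at most $C(1+y)^2$ times on average before $\tau$.

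Let $\Xi_v$ be the copy of $\Xi$ formed from the displacements of the children of $v$.

\begin{lemma}\label{le:apriori}
Almost surely, for all large $j$,
\begin{enumerate}
\item $W_j\le j^{-1/3}$, and hence $M_j\ge\frac13\log j$;
\item $\sum_{|v|=j}V(v)^2e^{-V(v)+V(v)/\sqrt j}\le j^3$;
\item $T_j:=\sum_{|v|\ge j}e^{-(1+a/2)V(v)}(1+\Xi_v^p)\le j^{-1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{hu}. The sum in (ii) has mean $\E[S_j^2e^{S_j/\sqrt j}]\le Cj$, so Markov's inequality and Borel--Cantelli apply. For (iii), fix $b>0$ and keep only those $v$ whose path stays in $[-b,\infty)$. The mean contribution of generation $i$ is then $Ce^{ab/2}q_i(b)=O(i^{-3/2})$. By (i) we have $\inf_vV(v)>-\infty$. Hence $\sum_v|v|^{1/3}e^{-(1+a/2)V(v)}(1+\Xi_v^p)<\infty$ almost surely, which gives (iii).
\end{proof}

\section{Negative perturbations}\label{sec:neg}

Write $\gamma=1-\eps$, fix $\kappa=1/200$, and set
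\[ Y_n(\eps)=\frac{W_{n,1-\eps}-W_n}{\eps},\qquad A_n(\eps)=2e^{n\psi(\eps)}\Phi(\eps\sigma\sqrt n), \]
with $Y_n(0)=D_n$. Theorem \ref{thm:neg} says that $Y_n(\eps)/A_n(\eps)\to D_\infty$. We begin with small $\eps$.

\begin{lemma}\label{le:small}
Almost surely, $Y_n(\eps)/A_n(\eps)\to D_\infty$ uniformly in $0\le\eps\le n^{-1/2+\kappa}$.
\end{lemma}

\begin{proof}
When $M_n\ge0$, the function $Y_n$ is nondecreasing. Moreover $|\partial_\eps\log A_n|\le C(n\eps+\sqrt n)=o(n)$. It therefore suffices to treat $\eps\in n^{-1}\mathbb Z\cap[0,2n^{-1/2+\kappa}]$. All estimates below are uniform over this grid.

Let $G$ be the odd function with $G'(x)=e^{\eps|x|}$, and put $G_j=Q^jG$. By the many-to-one formula,
\[ X_i=\frac1{A_n}\sum_{|v|=i}e^{-V(v)}G_{n-i}(V(v)),\qquad0\le i\le n, \]
is a martingale. If $M_n\ge0$, then $X_n=Y_n/A_n$.

{\bf Step 1.} \emph{Estimates on $G_j$.} By \cite{KMT76}, for $j\le n$ we can couple $S_j$ with a Brownian motion $B$ so that $\p(|S_j-\sigma B_j|>C\log n+x)\le Ce^{-cx}$. Thus $\|S_j-\sigma B_j\|_q\le Cn^{2\kappa}$ for $q=n^{2\kappa}$. Let $q'$ be the conjugate exponent. Since $n\eps^3\to0$ and $(q'-1)n\eps^2\le C$, both $e^{\eps|S_j|}$ and $e^{\eps\sigma|B_j|}$ have $L^{q'}$ norm at most $CA_n$. Next,
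\[ |G(x)-G(y)|\le|x-y|(e^{\eps|x|}+e^{\eps|y|}), \]
and the same holds for $G'$ with an extra factor $\eps$. Since $\E[G(\sigma B_j)]=0$, H\"older's inequality gives
\[ |G_j(0)|\le Cn^{2\kappa}A_n,\qquad\big|G_j'(0)-2e^{j\sigma^2\eps^2/2}\Phi(\eps\sigma\sqrt j)\big|\le C\eps n^{2\kappa}A_n. \]
In particular $G_j'(0)\le CA_n$ and $G'_{n-k}(0)=(1+o(1))A_n$. Also $e^{-\eps|x|}\le G_j'(x)/G_j'(0)\le e^{\eps|x|}$, so for large $n$,
\begin{equation}\label{Gbounds}
|G_j(x)|\le Cn^{2\kappa}A_ne^{a|x|/4},\qquad|G_j(x)-G_j(0)-xG_j'(0)|\le CA_n\eps x^2e^{\eps|x|}.
\end{equation}
By Lemma \ref{le:apriori}(i) and (ii), almost surely,
\[ X_k=(1+o(1))D_k+O(n^{2\kappa}W_k+\eps k^3)\longrightarrow D_\infty. \]

{\bf Step 2.} \emph{The increments after time $k$.} We have $X_n-X_k=\sum_{k\le|v|<n}d_v$, where
\[ A_nd_v=\sum_{w\text{ child of }v}e^{-V(w)}G_{n-|w|}(V(w))-e^{-V(v)}G_{n-|v|}(V(v)). \]
Given $\F_i$, the variables $d_v$ with $|v|=i$ are independent and centered. By \eqref{Gbounds},
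\[ |d_v|\le Cn^{2\kappa}e^{-V(v)+a|V(v)|/4}(1+\Xi_v). \]
Put $U=\sum_{k\le|v|<n}(|d_v|^p+\E[|d_v|^p\,|\,\F_{|v|}])$. Since $p\le2$ and $p(1-a/4)\ge1+a/2$, Lemma \ref{le:apriori} shows that almost surely, for all large $n$ and all $\eps$ in the grid,
\[ U\le Cn^{4\kappa}T_k\le Cn^{-1/75}\le n^{-2\kappa}. \]
We now use a self-normalized exponential bound in the spirit of \cite{BT08}. For all real $x$ we have $e^{x-|x|^p}\le1+x+|x|^p$, as is seen by treating $|x|\le1$ and $|x|\ge1$ separately. Hence
\[ \E\big[e^{sd_v-|sd_v|^p}\,\big|\,\F_{|v|}\big]\le\exp\big\{\E[|sd_v|^p\,|\,\F_{|v|}]\big\}. \]
Multiplying over $v$ one generation at a time, with Fatou's lemma if a generation is infinite, we get $\E[\exp\{s(X_n-X_k)-|s|^pU\}]\le1$. The choice $s=\pm n^\kappa$ gives
\[ \p\big(|X_n-X_k|>n^{-\kappa/2},\,U\le n^{-2\kappa}\big)\le2\exp\{1-n^{\kappa/2}\}. \]
This is summable over the grid and over $n$, so Borel--Cantelli finishes the proof.
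\end{proof}

For larger $\eps$, the martingale $\widetilde W_n(\eps)=e^{-n\psi(\eps)}W_{n,1-\eps}$ has essentially reached its limit. The proof is a variant of the $L^p$ argument of \cite{Bi92}.

\begin{lemma}\label{le:large}
Let $I_n=[\frac12n^{-1/2+\kappa},\frac a2]$. Almost surely, $\sup_{I_n}|\widetilde W_{n+1}-\widetilde W_n|\le n^{-3}$ for all large $n$.
\end{lemma}

\begin{proof}
Write $\Delta=\widetilde W_{n+1}-\widetilde W_n=\sum_{|v|=n}\alpha_v\zeta_v$, where
\[ \alpha_v=e^{-(1-\eps)V(v)-n\psi(\eps)},\qquad\zeta_v=\sum_{w\text{ child of }v}e^{-(1-\eps)(V(w)-V(v))-\psi(\eps)}-1. \]
Primes denote derivatives in $\eps$. Given $\F_n$, the pairs $(\zeta_v,\zeta_v')$ are independent and centered, with $|\zeta_v|+|\zeta'_v|\le C(1+\Xi_v)$. Also $|\alpha_v'|\le C(n+|V(v)|)\alpha_v$. On $\{M_n\ge0\}$ we have $\alpha_v\le e^{-n\psi(\eps)}\le e^{-cn^{2\kappa}}$ for $\eps\in I_n$. The inequality $\E|\sum\xi_i|^p\le2\sum\E|\xi_i|^p$ for independent centered variables \cite{BE65}, applied conditionally on $\F_n$, yields
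\[ \E\big[|\Delta|^p+|\Delta'|^p;M_n\ge0\big]\le Ce^{-cn^{2\kappa}}\,\E\Big[\sum_{|v|=n}\alpha_v(n+|V(v)|)^p\Big]\le Cn^2e^{-cn^{2\kappa}}. \]
In the last step we used that the expectation equals $\E[(n+|S_n|)^p]$ for the walk tilted by $\eps$, whose steps have bounded second moment. Since $\sup_{I_n}|\Delta|\le|\Delta(a/2)|+\int_{I_n}|\Delta'|$, the claim follows from Markov's inequality, Borel--Cantelli and Lemma \ref{le:apriori}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
By Lemma \ref{le:small} we may assume $\eps>n^{-1/2+\kappa}$. Let $N$ be the largest integer with $\eps\le N^{-1/2+\kappa}$. Then $N<n$, and $N\to\infty$ as $\eps\to0$. For small $\eps$ we have $\eps\in I_j$ for all $j\ge N$. Uniformly in $j\ge N$, we have $\Phi(\eps\sigma\sqrt j)\to1$ and $e^{-j\psi(\eps)}W_j/\eps\to0$, so
\[ \frac{Y_j(\eps)}{A_j(\eps)}=(1+o(1))\frac{\widetilde W_j(\eps)}{2\eps}+o(1). \]
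For $j=N$ the left side tends to $D_\infty$ by Lemma \ref{le:small}. By Lemma \ref{le:large}, $|\widetilde W_n-\widetilde W_N|\le CN^{-2}=o(\eps)$. So the left side also tends to $D_\infty$ for $j=n$.
\end{proof}

\section{Positive perturbations: reduction to a random walk}\label{sec:pos}

Let $\gamma\in[1,\infty]$, and from now on put $\eps=\min\{\gamma-1,1\}$. Let $u_0(x)=1-\exp\{-e^{-\gamma x}\}$, with $u_0=\1_{(-\infty,0]}$ if $\gamma=\infty$, and define
\begin{equation}\label{kpp}
u_{j+1}(x)=1-\E\Big[\prod_{|v|=1}\big(1-u_j(x+V(v))\big)\Big].
\end{equation}
This recursion is order preserving. By the branching property, with $\gamma=\gamma_n$,
\begin{equation}\label{branch}
\Lambda_{n,j}(y)=-\sum_{|v|=j}\log\big(1-u_{n-j}(V(v)-y)\big).
\end{equation}
Set $h_j(x)=e^xu_j(x)$ and $Z=\sum_{|v|=1}u_j(x+V(v))$, so that $e^x\E[Z]=Qh_j(x)$. The product in \eqref{kpp} lies between $1-Z$ and $e^{-Z}\le1-Z+Z^p$. Hence
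\begin{equation}\label{linearize}
0\le Qh_j(x)-h_{j+1}(x)\le e^x\E[Z^p].
\end{equation}
Since $h_0(x)\le e^{-\eps x^+}$, it follows that $h_j(x)\le\min\{1,e^x\}$. The relevant scales are
\[ r_n=\min\{\sqrt n,1/\eps\},\qquad b_n=r_n^2n^{-3/2},\qquad\bar b_n=\ell_n^3b_n,\qquad\bar b_0=1. \]
By \eqref{ballot}, $K_nh_0(x)\le C(1+x)b_n$ for $x\ge0$.

\begin{lemma}\label{le:rough}
For all $n\ge0$ and $x\in\R$, we have $h_n(x)\le C(1+x^+)\bar b_n$.
\end{lemma}

\begin{proof}
Let $n\ge1$ and $L=2\ell_n$, so that $e^{-L}\le b_n$. The claim is clear for $x<-L$. Otherwise, stop the bounded submartingale $h_{n-i}(S_i)$ when the walk goes below $-L$. With \eqref{ballot} this gives
\begin{align*}
h_n(x)&\le e^{-L}+\E_{x+L}\big[e^{-\eps(S_n-L)^+};\tau>n\big]\\
&\le b_n+C(1+x^++L)\min\{n^{-1/2},(L+1/\eps)^2n^{-3/2}\}.\qedhere
\end{align*}
\end{proof}

The next lemma shows that functions of this size hardly feel a barrier at the origin. Put
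\[ \delta_{n,J}=\min\big\{\ell_J^3(J+1)^{-1/2},\ r_n^{-1}\log^3(r_n+2)\big\}. \]

\begin{lemma}\label{le:compare}
Let $0\le J\le n/2$, and let $(g_j)_{J\le j\le n}$ satisfy
\[ |g_j(x)|\le C(1+|x|)\bar b_j\quad(x\in\R),\qquad|g_{j+1}(x)-Qg_j(x)|\le C\bar b_je^{-ax/2}\quad(x\ge0). \]
Then, with a new constant $C$, for all $x\in\R$ with $x\ge0$,
\[ |g_n(x)-K_{n-J}g_J(x)|\le Cb_n(\ell_n^3+x\,\delta_{n,J}). \]
\end{lemma}

\begin{proof}
For $y\ge0$ we have $\E_y[1+|S_1|;S_1<0]\le Ce^{-ay/2}$, and so
\[ |g_{j+1}(y)-K_1g_j(y)|\le C\bar b_je^{-ay/2}. \]
Telescoping,
\[ |g_n(x)-K_{n-J}g_J(x)|\le\sum_{j=J}^{n-1}K_{n-1-j}|g_{j+1}-K_1g_j|(x)\le C\sum_{j=J}^{n-1}\bar b_j\,q_{n-1-j}(x). \]
By \eqref{green}, the terms with $j\ge n/2$ contribute at most $C\bar b_n$. The others contribute at most $C(1+x)n^{-3/2}\sum_{j=J}^n\bar b_j$. For $1\le j\le n$ we have $b_j=\min\{j^{-1/2},r_n^2j^{-3/2}\}$, and therefore $\sum_{j=J}^n\bar b_j\le Cr_n^2\delta_{n,J}$.
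\end{proof}

\begin{prop}\label{prop:reduce}
For $0\le J\le n/2$ and $x\in\R$,
\[ |h_n(x)-K_{n-J}h_J(x)|\le Cb_n(\ell_n^3+x^+\delta_{n,J}). \]
The same bound holds for $\tilde h_j=e^x\tilde u_j$, if $(\tilde u_j)_{j\ge J}$ solves \eqref{kpp} and $0\le\tilde u_J\le u_J$.
\end{prop}

\begin{proof}
For $x<0$ this is Lemma \ref{le:rough}. For $x\ge0$, that lemma gives $Z\le C\bar b_j(1+x)e^{-x}\Xi$. By \eqref{hyp}, the right side of \eqref{linearize} is then at most $C\bar b_je^{-ax/2}$, so Lemma \ref{le:compare} applies. The argument is the same for $\tilde h$, because $\tilde u_j\le u_j$.
\end{proof}

\section{Asymptotics of the killed random walk}\label{sec:rw}

\begin{prop}\label{prop:front}
In both settings, with $\gamma=\gamma_n$, and for a suitable $C_\gamma\ge0$ in setting (F), we have uniformly in $x\in\R$,
\[ |h_{n-k}(x)-c_nx^+|\le b_n\big(C\ell_n^4+o(1)\,x^++Cn^{-2/5}(x^+)^2\big). \]
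In setting (N), $c_n$ is comparable to $b_n$.
\end{prop}

For $x<0$ the bound follows from Lemma \ref{le:rough}, so we assume $x\ge0$.

\begin{proof}[Proof in setting (N)]
For $\gamma=1+\eps\in[1,2]$, a Gaussian integration gives
\[ c_n(\gamma)=\frac1\pi\int_\R\frac{\xi^2}{\xi^2+\eps^2}e^{-n\sigma^2\xi^2/2}d\xi. \]
Rescaling $\xi$ shows that $c_n(\gamma)$ is comparable to $b_n$. It also shows that $c_n(\gamma)$ decreases in $n$ while $n^{3/2}c_n(\gamma)$ increases, so $c_{n-k}(\gamma)/c_n(\gamma)\to1$ uniformly. In setting (N) we have $r_n\to\infty$, and so $\delta_{n-k,0}\to0$. By Proposition \ref{prop:reduce} with $J=0$, it is thus enough to prove
\begin{equation}\label{images}
|K_nh_0(x)-c_n(\gamma)x|\le Cb_n\big(\ell_n^3+x\,\delta_{n,0}+x^2n^{-1/2}\big)
\end{equation}
for $\gamma\in(1,2]$. The case $\gamma=1$ then follows by continuity.

We use the method of images, with a frequency cutoff that removes lattice effects. Let $\varphi(\xi)=\E[e^{i\xi S_1}]$. Choose a smooth even $\chi:\R\to[0,1]$, equal to $1$ near $0$, with support so small that on it
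\[ |\varphi(\xi)|\le e^{-c\xi^2},\qquad|\varphi(\xi)^j-e^{-j\sigma^2\xi^2/2}|\le Cj|\xi|^3e^{-cj\xi^2}. \]
Define
\[ F_j(x)=\frac1{\pi i}\int_\R\frac{\xi}{\xi^2+\eps^2}\chi(\xi)\varphi(\xi)^je^{i\xi x}d\xi, \]
so that $F_{j+1}=QF_j$. For $j\ge1$ and $0\le m\le3$,
\[ \int_\R\frac{\xi^2}{\xi^2+\eps^2}|\xi|^me^{-cj\xi^2}d\xi\le Cb_jj^{-m/2}. \]
Consequently
\[ \|F_j'\|_\infty\le Cb_j,\quad\|F_j''\|_\infty\le Cb_jj^{-1/2},\quad|F_j(0)|\le Cb_j,\quad|F_j'(0)-c_j(\gamma)|\le Cb_jj^{-1/2}. \]
For the last two bounds, replace $\varphi^j$ by $e^{-j\sigma^2\xi^2/2}$. The integrand for $F_j(0)$ then becomes odd, and removing $\chi$ from the integral for $F_j'(0)$ costs $O(e^{-cj})$. Also $F_0(0)=0$ and $\|F_0'\|_\infty\le C$. Lemma \ref{le:compare} therefore applies to $(F_j)$. Together with Taylor's formula for $F_n$, it gives \eqref{images} with $F_0$ in place of $h_0$.

It remains to compare $F_0$ with $h_0$. For $x>0$,
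\[ e^{-\eps x}-F_0(x)=\frac1\pi\int_\R\frac{\xi(1-\chi(\xi))}{\xi^2+\eps^2}\sin(\xi x)\,d\xi. \]
Three integrations by parts bound this by $Cx^{-3}$, uniformly in $\eps$. Since $|h_0(x)-e^{-\eps x}|\le e^{-x}$ and $|F_0(x)|\le Cx$, we obtain $|F_0(x)-h_0(x)|\le C(1+x)^{-3}$ on $[0,\infty)$. By \eqref{ballot},
\[ K_n|F_0-h_0|(x)\le C(1+x)n^{-3/2}=C(1+x)b_nr_n^{-2}. \]
This proves \eqref{images}, because $r_n^{-2}\le C\delta_{n,0}$.
\end{proof}

\begin{proof}[Proof in setting (F)]
Now $b_n$ is comparable to $n^{-3/2}$. We use the following case of the local limit theorem for non-lattice walks staying positive \cite{Do12}, see also \cite{GX21}. There is a nondecreasing function $\varrho$, a multiple of a renewal function, such that for every interval $I=[y,y')\subset[0,\infty)$ of finite length,
\[ \frac{n^{3/2}}x\,\p_x(\tau>n,S_n\in I)\to\int_I\varrho\qquad\text{as }x\to\infty,\ x/\sqrt n\to0. \]
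Fix $J$. The function $h_J$ is locally Riemann integrable, since $u_J$ is monotone. It decays exponentially at $+\infty$, since $h_J\le Q^Jh_0$. Approximating it by step functions and bounding the tail by \eqref{ballot}, we find that $n^{3/2}K_{n-J}h_J(x)/x\to C^{(J)}:=\int_0^\infty h_J\varrho$ in the same regime. Proposition \ref{prop:reduce} now gives
\[ \limsup_{n\to\infty}\ \sup_{\ell_n^4\le x\le n^{2/5}}\big|n^{3/2}h_{n-k}(x)/x-C^{(J)}\big|\le C\ell_J^3(J+1)^{-1/2}. \]
So $C^{(J)}$ is a Cauchy sequence. Its limit $C_\gamma$ satisfies the claimed estimate on $[\ell_n^4,n^{2/5}]$. Outside this interval, use the bound $h_{n-k}(x)\le Cb_n(\ell_n^3+x)$, which follows from Proposition \ref{prop:reduce} with $J=0$.
\end{proof}

\section{Conditional Laplace transforms}\label{sec:laplace}

\begin{proof}[Proof of Theorem \ref{thm:laplace}(i)]
Let $y=y_n$ be such that $e^yb_n$ is bounded away from $0$ and is $O(\ell_n)$. Then $0\le y\le2\ell_n$ for large $n$. By Lemma \ref{le:apriori}(i), almost surely every $v$ with $|v|=k$ has $V(v)\ge\frac13\log k$ once $n$ is large. Lemma \ref{le:rough} therefore gives
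\begin{equation}\label{smallterms}
\sup_{|v|=k}u_{n-k}(V(v)-y)\le C\ell_n^4\sup_{|v|=k}(1+V(v))e^{-V(v)}\longrightarrow0.
\end{equation}
Next, $V(v)-2\ell_n\le(V(v)-y)^+\le V(v)$. Proposition \ref{prop:front} and Lemma \ref{le:apriori} yield
\begin{align*}
\sum_{|v|=k}u_{n-k}(V(v)-y)&=e^y\Big(c_nD_k+b_n\,O\big(\ell_n^4W_k+o(1)D_k+n^{-2/5}k^3\big)\Big)\\
&=e^y\big(c_nD_\infty+o(b_n)\big).
\end{align*}
By \eqref{branch} and \eqref{smallterms}, $\Lambda_{n,k}(y)=e^y(c_nD_\infty+o(b_n))$ almost surely.

It remains to check that $C_\gamma>0$ in setting (F). Otherwise $\Lambda_{n,k}(\frac32\log n+x)\to0$ for every $x$, and hence $\p(M_n\le\frac32\log n+x)\to0$. This contradicts the convergence in law of $M_n-\frac32\log n$ on the survival event \cite{Ai13}. So $c_n$ is comparable to $b_n$ in both settings, and (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laplace}(ii)]
Write $J=J_n$ and $y=y_n$. For $s\in\{1,2\}$ put $\theta=s/z_n$, which is at most $1$ for large $n$. Let $(\tilde u_j)_{j\ge J}$ solve \eqref{kpp} with $\tilde u_J=1-(1-u_J)^\theta\le u_J$. By \eqref{branch} and the branching property,
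\begin{equation}\label{second}
\E\big[e^{-\theta\Lambda_{n,n-J}(y)}\,\big|\,\F_k\big]=\prod_{|v|=k}\big(1-\tilde u_{n-k}(V(v)-y)\big).
\end{equation}
On $[0,\infty)$, Lemma \ref{le:rough} gives $u_J\le C\bar b_J\le C\ell_n^3J^{-1/2}$. Hence $|\tilde h_J-\theta h_J|\le C\ell_n^3J^{-1/2}h_J$ there. Proposition \ref{prop:reduce} and Lemma \ref{le:rough} show that $K_{n-k-J}h_J(x)\le C(1+x^+)\bar b_n$. Applying Proposition \ref{prop:reduce} to both $h$ and $\tilde h$, we get
\[ |\tilde h_{n-k}(x)-\theta h_{n-k}(x)|\le Cb_n\ell_n^6\big(1+x^+J^{-1/2}\big),\qquad x\in\R. \]
It follows that, almost surely,
\[ \sum_{|v|=k}|\tilde u_{n-k}-\theta u_{n-k}|(V(v)-y)\le C\ell_n^7\big(W_k+D_kJ^{-1/2}\big)\longrightarrow0. \]
By the proof of part (i), $\theta\sum_{|v|=k}u_{n-k}(V(v)-y)\to sD_\infty$. As $\tilde u\le u$, \eqref{smallterms} shows that \eqref{second} tends to $e^{-sD_\infty}$ almost surely. Combining $s=1$ and $s=2$ gives
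\[ \E\big[\big(e^{-\Lambda_{n,n-J}(y)/z_n}-e^{-D_k^+}\big)^2\,\big|\,\F_k\big]\to0. \]
Bounded convergence completes the proof.
\end{proof}

\appendix
\section{From Laplace transforms to almost sure limits}\label{sec:app}

We first record two forms of the Borel--Cantelli lemma.

\begin{lemma}\label{le:BC}
Let $E_n\in\F_n$, and let $E$ be any event.
\begin{enumerate}
\item Let $\rho>1$. If almost surely on $E$ we have $\p(E_n|\F_k)\le n^{-\rho}$ for all large $n$, then almost surely on $E$ only finitely many $E_n$ occur.
\item Let $0<\rho<1$. Suppose that
\[ \p\big(E\cap\{\p(E_n|\F_{n-J_n})<n^{-\rho}\}\big)\to0 \]
for every sequence $J_n$ as in Theorem \ref{thm:laplace}(ii). Then almost surely on $E$ infinitely many $E_n$ occur.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the event $E_n\cap\{\p(E_n|\F_k)\le n^{-\rho}\}$ has probability at most $n^{-\rho}$.

For (ii), let $n_i=\lfloor i^{1/\rho}\rfloor$, so that $n_i-n_{i-1}$ is of order $n_i^{1-\rho}$. Let $H_i=\{\p(E_{n_i}|\F_{n_{i-1}})\ge1/i\}$. Then $\p(E\setminus H_i)\to0$. So $\sum_{2^l\le i<2^{l+1}}i^{-1}\1_{E\setminus H_i}$ tends to $0$ in $L^1$ as $l\to\infty$, and hence almost surely along a subsequence. Therefore $\sum_i\p(E_{n_i}|\F_{n_{i-1}})=\infty$ almost surely on $E$. L\'evy's conditional Borel--Cantelli lemma gives the claim.
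\end{proof}

\begin{prop}\label{prop:liminf}
In setting (N) or (F), suppose that $\gamma=\lim_n\gamma_n$ is finite, and let $\Theta_n=(\log n)^{\gamma_n-1}c_n^{-\gamma_n}W_{n,\gamma_n}$. Then almost surely, with the convention $0^0=1$,
\[ \liminf_{n\to\infty}\Theta_n=x^*:=(\gamma-1)^{\gamma-1}\gamma^{-\gamma}D_\infty^\gamma. \]
\end{prop}

\begin{proof}
Put $L(s)=D_\infty s^{1/\gamma}$, and note that $x^*=\sup_{s>0}(L(s)-1)/s$. Theorem \ref{thm:laplace} with $z_n=s^{1/\gamma_n}\log n$ gives, for each $s>0$,
\begin{equation}\label{ldp}
\E[n^{-s\Theta_n}\,|\,\F_j]=n^{-L(s)+o(1)}.
\end{equation}
This holds almost surely for $j=k$, and in probability for $j=n-J_n$. Below, $s$, $x$ and $\rho$ are positive rationals.

{\it Lower bound.} By Markov's inequality, $\p(\Theta_n\le x|\F_k)\le n^{sx-L(s)+o(1)}$. Lemma \ref{le:BC}(i) shows that $\Theta_n>x$ eventually on the event $\{L(s)-sx>1\}$. Hence $\liminf_n\Theta_n\ge x^*$.

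{\it Upper bound.} Let $\rho<1$ and $E=\{L'(s)<x,\ L(s)-sL'(s)<\rho\}$. We verify the hypothesis of Lemma \ref{le:BC}(ii) for $E_n=\{\Theta_n\le x\}$ by exponential tilting. Passing to a further subsequence of any given one, we may assume that \eqref{ldp} holds almost surely for $j=n-J_n$ and all rational $s$. Let $\hat\p_n$ be the conditional law given $\F_j$, tilted by $n^{-s\Theta_n}$. For $\eta>0$ and small rational $h>0$,
\[ \hat\p_n\big(\pm(\Theta_n-L'(s))\ge\eta\big)\le n^{-h\eta\mp hL'(s)+L(s)-L(s\mp h)+o(1)}\longrightarrow0. \]
Undoing the tilt gives
\[ \p\big(|\Theta_n-L'(s)|<\eta\,\big|\,\F_j\big)\ge n^{-L(s)+sL'(s)-s\eta+o(1)}. \]
On $E$, taking $\eta$ small, we get $\p(E_n|\F_j)\ge n^{-\rho}$ eventually. So $\liminf_n\Theta_n\le x$ on $E$.

If $\gamma=1$, then $L'=x^*$ and $L(s)-sL'(s)=0$. If $\gamma>1$, then $L(s)-sL'(s)$ is strictly increasing, and equals $1$ at a point $s^*$ where $L'(s^*)=x^*$. In both cases, whenever $x>x^*$ the event $E$ occurs for some $s$ and $\rho$.
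\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frozen}]
The first statement is Proposition \ref{prop:liminf} in setting (F). For the second, take $\gamma=\infty$ and $z_n=s\log n$, and let
\[ E_n=\big\{M_n>\tfrac32\log n+\log\log n+\log(s/C_\infty)\big\}. \]
Theorem \ref{thm:laplace} says that $\p(E_n|\F_j)=n^{-sD_\infty+o(1)}$, in the same two senses as \eqref{ldp}. By Lemma \ref{le:BC}, $E_n$ occurs finitely often on $\{sD_\infty>1\}$ and infinitely often on $\{sD_\infty<1\}$. Letting $s$ range over the rationals gives \eqref{minimum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Along the indices with $\gamma_n<1$, Theorem \ref{thm:neg} gives
\begin{equation}\label{split}
R_n=D_\infty+\frac{W_n-D_\infty m_n(1)}{m_n(\gamma_n)}+o(1),\qquad m_n(\gamma_n)\ge m_n(1).
\end{equation}

(i) Apply Proposition \ref{prop:liminf} to the sequence $\max\{\gamma_n,1\}$. This gives the lower bound along the indices with $\gamma_n\ge1$. Along the other indices it gives $W_n\ge(D_\infty-o(1))m_n(1)$, and the lower bound follows from \eqref{split}. If $\gamma_n\ge1$ eventually, the proposition also gives the upper bound. Otherwise, \eqref{split} and the convergence in probability of $W_n/m_n(1)$ show that $R_n\to D_\infty$ almost surely along some subsequence with $\gamma_n<1$.

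(ii) Here $m_n(1)/m_n(\gamma_n)\to0$, so $R_n=D_\infty+W_n/m_n(\gamma_n)+o(1)$. Let $f(n)=t_ne^{t_n^2/2}$. If $t_n\le n^{1/6}$, then $n\Psi(\gamma_n)=t_n^2/2+O(1)$, so $\sqrt n\,m_n(\gamma_n)$ is comparable to $f(n)$. If $t_n>n^{1/6}$ and $n$ is large, both quantities exceed $n$. Then $W_n/m_n(\gamma_n)$ and $\sqrt n\,W_n/f(n)$ both tend to $0$ along such indices. The claim now follows from \eqref{hu}.

(iii) Almost surely,
\[ e^{-M_n}\le W_{n,\gamma_n}^{1/\gamma_n}\le W_n+O(n^{-1/2}). \]
The left inequality is trivial. For $\gamma_n\ge1$, the right one is the monotonicity of $\ell^\gamma$ norms. For $\gamma_n<1$, we have $m_n(\gamma_n)=O(n^{-1/2})$, so \eqref{split} gives $W_{n,\gamma_n}=W_n+O(n^{-1/2})$. This is eventually less than $1$, so raising it to the power $1/\gamma_n$ decreases it. The series test now follows from \eqref{hu}. Finally $m_n(\gamma_n)^{1/\gamma_n}=O(n^{-1/2})$, so the choice $f(n)=\log n$ gives $\limsup_nR_n=\infty$.
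\end{proof}

\end{document}
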